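\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\def\seq{\subseteq}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cC{\mathcal{C}}
\def\rk{\operatorname{rk}}
\def\br{\operatorname{br}}

\title{Optimal constants in stable regularity for functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chavarria, Conant, and Pillay proved a regularity lemma for $(k,\delta)$-stable functions $f\colon V\times W\to[0,1]$ with accuracy $5\delta+\epsilon$. Conant and Terry obtained accuracy $2\delta+\epsilon$ with polynomial bounds. We show that the best constant is $\delta$ in the original formulation, and $\delta/2$ if the exceptional sets need only be small compared to $V$ and $W$. In the latter case the number of parts has Ackermann-type growth in $k$. For constant error, we show that as the accuracy is relaxed the number of parts is successively doubly exponential, exponential, quasipolynomial, and polynomial, with transitions at $\delta$, $3\delta/2$, and $2\delta$.
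\end{abstract}

\maketitle

\section*{Introduction}

Malliaris and Shelah \cite{MS} proved that a graph with no large half graph can be partitioned into polynomially many parts so that every pair of parts is almost complete or almost empty. Essentially tight bounds in terms of Littlestone dimension are now known \cite{CJ}. Chavarria, Conant, and Pillay \cite{CCP} extended stable regularity to real-valued functions. Here a new parameter appears, namely how close to a constant the function is on each pair. This paper determines how small that parameter can be, and what it costs to make it small.

Let $V$ and $W$ be finite sets and let $f\colon V\times W\to[0,1]$. As in \cite{CCP}, call $f$ \textbf{$(k,\delta)$-stable} if no $a_1,\dots,a_k\in V$ and $b_1,\dots,b_k\in W$ satisfy $|f(a_i,b_j)-f(a_j,b_i)|\geq\delta$ for all $i<j$. A pair $A\seq V$, $B\seq W$ is \textbf{$(\rho;\gamma)$-homogeneous} if there is $r\in[0,1]$ such that, for all but $\gamma|B|$ elements $b\in B$, we have $|f(a,b)-r|\leq\rho$ for all but $\gamma|A|$ elements $a\in A$, and the same holds (for some $r'$) with the two sides exchanged. We call $\rho$ the \emph{accuracy}.

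Given $\epsilon\in(0,\frac12]$ and a decay function $\sigma\colon\N\to(0,1)$, a \textbf{$(\rho,\epsilon,\sigma)$-partition} consists of partitions $V=V_0\cup\dots\cup V_m$ and $W=W_0\cup\dots\cup W_n$ with the following properties.
\begin{enumerate}[\hspace{5pt}$\ast$]
\item Every pair $(V_i,W_j)$ with $i,j\geq1$ is $(\rho;\sigma(mn))$-homogeneous.
\item $|V_0|\leq\epsilon|V|$ and $|W_0|\leq\epsilon|W|$.
\end{enumerate}
It is \textbf{strict} if $|V_0|\leq\epsilon|V_1|$ and $|W_0|\leq\epsilon|W_1|$.

The main theorem of \cite{CCP} gives every $(k,\delta)$-stable function a strict $(5\delta+\epsilon,\epsilon,\sigma)$-partition, with an ineffective bound on $m$ and $n$. For constant $\sigma$, Conant and Terry \cite[Theorem 1.9]{CT1} reached every accuracy $\rho>2\delta$, with polynomial bounds and no exceptional sets. (They measure diameters, so their constant reads $4\delta$.) They point out that both steps of their proof are tight, so that a smaller constant would need a different approach \cite[Remark 1.14]{CT1}.

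Our first result gives the best constant in the original statement. Throughout, let $\sigma_0(x)=(8x)^{-10}$.

\begin{alphatheorem}\label{A}
Every $(k,\delta)$-stable function has a strict $(\delta+\epsilon,\epsilon,\sigma)$-partition with $W_0=\emptyset$ and $m,n\leq O_{k,\epsilon,\sigma}(1)$. On the other hand, if $0<\rho<\delta\leq\frac12$, then $(49,\delta)$-stable functions do not have strict $(\rho,\frac1{64},\sigma_0)$-partitions of bounded size.
\end{alphatheorem}

The bound is explicit. It is primitive recursive in $k$ and $\lceil1/\epsilon\rceil$ whenever $1/\sigma$ has a primitive recursive upper bound.

Strictness is not needed for the equipartition and decomposition theorems in \cite[Section 6]{CCP}. Without it, the constant can be halved again.

\begin{alphatheorem}\label{B}
Every $(k,\delta)$-stable function has a $(\frac\delta2+\epsilon,\epsilon,\sigma)$-partition with $|V_1|=\dots=|V_m|$, $|W_1|=\dots=|W_n|$, and $m,n\leq O_{k,\epsilon,\sigma}(1)$. On the other hand, if $0<\delta<1$, then $(3,\delta)$-stable functions do not have $(\frac\delta2,\frac14,\sigma_0)$-partitions of bounded size.
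\end{alphatheorem}

This bound is also explicit, but it involves $k$ nested iterations. One would like to have the optimal constant together with a reasonable bound, and the next theorem shows that this is impossible. Write $F^{(s)}$ for the $s$-fold iterate of $F$, and set $e_0(s)=s+1$ and $e_{j+1}(s)=e_j^{(s)}(s+1)$. Then $j\mapsto e_j(2)$ is a version of the Ackermann function.

\begin{alphatheorem}\label{C}
Let $0<\rho<\delta\leq\frac12$. For every $j\geq0$ there is a $(9j+6,\delta)$-stable function all of whose $(\rho,\frac14,\sigma_0)$-partitions satisfy $mn\geq e_j(2)$.
\end{alphatheorem}

Finally we consider constant error. Let $N(\epsilon)$ be the least $N$ such that every $(k,\delta)$-stable function has a $(\rho,\epsilon,\epsilon)$-partition with $m,n\leq N$.

\begin{alphatheorem}\label{D}
There is an absolute constant $k_0$ such that the following holds for $k\geq k_0$, $0<\delta\leq\frac14$, and all sufficiently small $\epsilon$. The constants $c,C>0$ depend only on $k,\delta,\rho$.
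\begin{enumerate}[$(i)$]
\item If $\rho<\delta/2$, then $N(\epsilon)=\infty$.
\item If $\delta/2<\rho<\delta$, then $\exp\exp(\epsilon^{-c})\leq N(\epsilon)\leq\exp\exp(\epsilon^{-C})$.
\item If $\delta<\rho<3\delta/2$, then $\exp(\epsilon^{-c})\leq N(\epsilon)\leq\exp(\epsilon^{-C})$.
\item If $3\delta/2<\rho<2\delta$, then $N(\epsilon)\leq\exp(C\log^2(1/\epsilon))$, and along a sequence $\epsilon\to0$ we have $N(\epsilon)\geq\exp(c\log^2(1/\epsilon))$.
\item If $\rho>2\delta$, then $N(\epsilon)\leq\epsilon^{-C}$.
\end{enumerate}
The upper bounds hold for all $k$ and $\delta$.
\end{alphatheorem}

Part $(v)$ is the theorem of Conant and Terry, and part $(iv)$ shows that their constant is optimal for polynomial bounds. We do not settle the four boundary values of $\rho$ in Theorem \ref{D}, or the best exponents. We also make no attempt to retain the definability of the parts obtained in \cite{CCP,CT1}.

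We now describe the methods, all of which are finitary. The upper bound in Theorem \ref{A} follows the good set strategy of \cite{MS}, which was carried out with a decay function for graphs in \cite{TW} and adapted to functions in \cite{CT1}. Bounding the height of trees doubles the scale $\delta$, unavoidably so \cite[Proposition 3.4]{CT2}. For this reason Theorem \ref{B} and Theorem \ref{D}$(ii)$ bypass trees and construct the order property directly.

The upper bound in Theorem \ref{D}$(iv)$ counts shattered sets, an idea from \cite{ABCH,AHHM}; see \cite{AMMSW,AHMW} for closely related covering bounds at the optimal scale. The matching lower bound builds on the use in \cite{AHHM} of counterexamples to the Alon--Saks--Seymour conjecture \cite{BBGJK,Pab}. Several of our examples let each side read a coordinate of the other, as in separations of one-way from simultaneous communication \cite{BJKS}. The upper bounds are proved in Sections \ref{sec:decay} and \ref{sec:const}, and the lower bounds in Sections \ref{sec:lower1} and \ref{sec:lower2}.

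\section{Preliminaries}\label{sec:prelim}

We use the following conventions.
\begin{enumerate}[\hspace{5pt}$\ast$]
\item Elements of $V$ are \emph{rows} and elements of $W$ are \emph{columns}. The \emph{measure} of a subset of $V$, $W$, or $V\times W$ is its normalized size. It is denoted by $\mu$ on $V$ and by $\nu$ on $W$.
\item For $E\seq V\times W$, the fibers are $E(b)\seq V$ and $E(a)\seq W$.
\item $\zeta$ is the reciprocal of a positive integer, $R=\{0,\zeta,2\zeta,\dots,1\}$, and $L=|R|$. An \emph{$\ell$-window} is an interval $[r-\zeta,r+\ell]$ with $r\in R$.
\item In Sections \ref{sec:prelim}--\ref{sec:const}, $f$ is $(k,\delta)$-stable and, without loss of generality, $\sigma$ is nonincreasing.
\end{enumerate}

Call $(A,B)$ \textbf{$(\rho,\gamma)$-flat} if $f$ takes values in one closed interval of length $2\rho$ on all but $\gamma|A||B|$ elements of $A\times B$. By Markov's inequality,
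\begin{equation}\label{eq:flat}
(\rho,\gamma^2)\text{-flat}\ \Longrightarrow\ (\rho;\gamma)\text{-homogeneous}\ \Longrightarrow\ (\rho,2\gamma)\text{-flat}.
\end{equation}

For $r\in R$, set $E_r^-=\{f\leq r\}$ and $E_r^+=\{f\geq r+\delta\}$. An \emph{$r$-ladder} of length $j$ consists of rows $a_1,\dots,a_j$ and columns $b_1,\dots,b_j$ with $(a_s,b_t)\in E_r^+$ and $(a_t,b_s)\in E_r^-$ for all $s<t$. By stability there is no $r$-ladder of length $k$.

The next lemma is a variant of \cite[Proposition 2.2]{CT1}.

\begin{lemma}\label{lem:quant}
Let $h$ be a $[0,1]$-valued random variable and let $0<\theta<1$. Suppose $\min\{\Pr(h\leq r),\Pr(h\geq r+\ell)\}<\theta$ for all $r\in R$. Then $h$ lies in some $\ell$-window with probability at least $1-2\theta$.
\end{lemma}
\begin{proof}
Take the least $r\in R$ with $\Pr(h\leq r)\geq\theta$. Then $\Pr(h\leq r-\zeta)<\theta$ and $\Pr(h\geq r+\ell)<\theta$.
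\end{proof}

\begin{definition}
A nonempty set $A\seq V$ is \textbf{$(\ell,\gamma)$-good for} a column $b$ if $f(\cdot,b)$ lies in a single $\ell$-window on all but $\gamma|A|$ elements of $A$. It is \textbf{$(\ell,\gamma)$-good} if this holds for every $b$. The same terms apply to subsets of $W$.
\end{definition}

\begin{lemma}\label{lem:refine}
Suppose $V_1,\dots,V_m$ are $(\ell,\gamma^2)$-good for every $b\in W'\seq W$. Then $W'$ has a partition into at most $L^m$ sets $W_j$ such that all pairs $(V_i,W_j)$ are $(\frac{\ell+\zeta}2;\gamma)$-homogeneous.
\end{lemma}
\begin{proof}
For each $b\in W'$ choose a window for each $V_i$. Group the columns according to these $m$ windows, and apply \eqref{eq:flat}.
\end{proof}

An \emph{$\ell$-tree of height $t$} in $A\seq V$ consists of rows $a_x\in A$ for $x\in\{0,1\}^t$, together with columns $b_w$ and numbers $r_w\in[0,1]$ for binary words $w$ of length less than $t$. We require $f(a_x,b_w)\leq r_w$ if $x$ extends $w0$, and $f(a_x,b_w)\geq r_w+\ell$ if $x$ extends $w1$. The following is \cite[Corollary 1.12]{CT2}, applied to the transpose of $f$.

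\begin{fact}\label{fact:tree}
A $(k,\delta)$-stable function has no $(2\delta+\zeta)$-tree of height $4^k/\zeta$.
\end{fact}

For nonempty $A\seq V$, let $\rk(A)$ be the greatest height of a $(2\delta+\zeta)$-tree in $A$. Thus $0\leq\rk(A)<4^k/\zeta$.

\begin{lemma}\label{lem:rank}
If $A$ is not $(2\delta+\zeta,\gamma)$-good, then it has a subset of smaller rank and of size at least $\gamma|A|/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:quant}, there are $b$ and $r$ such that $f(\cdot,b)\leq r$ and $f(\cdot,b)\geq r+2\delta+\zeta$ each hold on at least $\gamma|A|/2$ elements of $A$. If both subsets had rank $\rk(A)$, joining their trees at the root $b$ would give a higher tree in $A$.
\end{proof}

\section{Stable regularity with a decay function}\label{sec:decay}

In this section $\zeta=1/\lceil1/\epsilon\rceil$.

\subsection{The upper bound in Theorem \ref{A}}
Here ``$\gamma$-good'' means $(2\delta+\zeta,\gamma)$-good. Set $t=4^k/\zeta$ and $\tau(m)=\sigma(mL^m)^2$. For $\eta>0$, let $G_\eta(x)=\lceil 2x/(\eta\tau(x+1))\rceil$. Let $M(\eta)$ be the result of applying $x\mapsto x+G_\eta(x)$ to $1$ a total of $\lceil t/\eta\rceil$ times.

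\begin{lemma}\label{lem:energy}
For every $U\seq V$ there are $x\leq M(\eta)$ and at most $x$ pairwise disjoint $\tau(x+1)$-good subsets of $U$ which cover $U$ up to measure $2\eta$.
\end{lemma}
\begin{proof}
Assume $U\neq\emptyset$. We maintain a partition $\cP$ of $U$ with at most $x$ parts, starting with $\{U\}$ and $x=1$. From each $P\in\cP$, successively remove subsets of measure at least $1/G_\eta(x)$ and rank less than $\rk(P)$, for as long as possible.

If the total measure removed exceeds $\eta$, replace $\cP$ by the partition into removed sets and remainders, and replace $x$ by $x+G_\eta(x)$. This lowers $\sum_P\mu(P)\rk(P)$ by more than $\eta$, so it happens fewer than $t/\eta$ times.

Otherwise, discard the remainders of measure less than $\eta/x$. If $C$ is a surviving remainder, then its subsets of smaller rank have measure less than $1/G_\eta(x)\leq\tau(x+1)\mu(C)/2$. So $C$ is $\tau(x+1)$-good by Lemma \ref{lem:rank}.
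\end{proof}

Define $\alpha_0=1$, $M_j=M(\epsilon\alpha_j/2)$, and $\alpha_{j+1}=\alpha_j\tau(M_j+1)/2$. Starting from $A_0=V$, choose $A_{j+1}\seq A_j$ of smaller rank and of measure at least $\alpha_{j+1}$, for as long as possible. This stops at some $j<t$, and $V_1=A_j$ is $\tau(M_j+1)$-good by Lemma \ref{lem:rank}.

Apply Lemma \ref{lem:energy} to $V\setminus V_1$ with $\eta=\epsilon\alpha_j/2$. We obtain sets $V_2,\dots,V_m$, with $m\leq M_j+1$, and a leftover set $V_0$ with $\mu(V_0)\leq\epsilon\alpha_j\leq\epsilon\mu(V_1)$. All of $V_1,\dots,V_m$ are $\tau(m)$-good. Lemma \ref{lem:refine} partitions $W$ into $n\leq L^m$ sets so that all pairs are $(\delta+\zeta;\sigma(mL^m))$-homogeneous. Since $\zeta\leq\epsilon$ and $\sigma(mL^m)\leq\sigma(mn)$, this is the required partition.\qed

\subsection{The upper bound in Theorem \ref{B}}
Set $\eta=\epsilon/(2k)$ and $x_0=\lceil9L/\eta\rceil$, and define the increasing functions
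\[
H_0(x)=2x^4(L+1)^x\lceil\sigma(x^4)^{-2}\rceil,\qquad H_{j+1}(x)=H_j^{(x^2)}(x).
\]
We will obtain $m,n\leq H_k(x_0)$. The idea is to refine each side by a sample from the other. A pair of parts on which $f$ still oscillates will then gain one rung of a ladder from each round of refinement.

\begin{lemma}\label{lem:main}
Let $j\geq0$ and $x\geq x_0$, and let $\cP$ and $\cQ$ be partitions of $V$ and $W$ with at most $x$ parts. Then there are:
\begin{enumerate}[\hspace{5pt}$\ast$]
\item an integer $y\geq x$ with $H_0(y)\leq H_j(x)$,
\item refinements $\cP'$ of $\cP$ and $\cQ'$ of $\cQ$ with at most $y$ parts, and
\item sets $V_0\seq V$ and $W_0\seq W$ of measure at most $j\eta$,
\end{enumerate}
with the following property. Let $r\in R$, and let $P'\in\cP'$ and $Q'\in\cQ'$ lie in $P\in\cP$ and $Q\in\cQ$. If $E_r^+$ and $E_r^-$ both meet $(P'\setminus V_0)\times(Q'\setminus W_0)$ in measure at least $1/H_0(y)$, then there is an $r$-ladder of length $j$ with rows in $P$ and columns in $Q$.
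\end{lemma}
\begin{proof}
For $j=0$ take $y=x$. Assume the lemma for $j$.

Given $S\seq V$, let $\cQ_S$ refine $\cQ$ according to the set of $(a,r)\in S\times R$ with $(a,b)\in E_r^+$. Each element of $S$ multiplies the number of parts by at most $L+1$. Given $T\seq W$, define $\cP_T$ in the same way using $E_r^-$. We maintain $S$, $T$, and a bound $z$ on the sizes of $\cP_T$ and $\cQ_S$, starting with $S=T=\emptyset$ and $z=x$.

Call a column $b$ \emph{missed} if, for some $P\in\cP$ and $r\in R$, the set $P\cap E_r^+(b)$ has measure at least $1/H_j(z)$ and is disjoint from $S$. Define missed rows symmetrically, using $\cQ$, $E_r^-$, and $T$.

Suppose the missed columns have measure more than $\eta$. A random sample of $H_j(z)$ rows meets a given set of measure at least $1/H_j(z)$ with probability more than $\frac12$. So we can add at most $H_j(z)$ rows to $S$ and increase
\[
\sum_{P\in\cP}\sum_{r\in R}\nu\{b:S\cap P\cap E_r^+(b)\neq\emptyset\}
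\]
by at least $\eta/2$. We do so, and replace $z$ by $H_j^{(2)}(z)\geq z(L+1)^{H_j(z)}$. If the missed rows have measure more than $\eta$, we enlarge $T$ in the same way.

The displayed sum is at most $xL$, so the process stops after at most $4xL/\eta$ steps. At that point the missed rows and the missed columns each have measure at most $\eta$. Also $H_j(z)\leq H_{j+1}(x)$, because $8xL/\eta+1\leq x^2$.

Apply the induction hypothesis to $\cP_T$, $\cQ_S$, and $z$, and then add the missed rows and columns to $V_0$ and $W_0$. Suppose $r,P',Q'$ satisfy the hypothesis of the stated property, and let $P''\in\cP_T$ and $Q''\in\cQ_S$ contain $P'$ and $Q'$. By induction there is an $r$-ladder of length $j$ with rows in $P''$ and columns in $Q''$.

By averaging, some $b\in Q'\setminus W_0$ satisfies $\mu(P\cap E_r^+(b))\geq1/H_0(y)\geq1/H_j(z)$. Since $b$ is not missed, some $a_0\in S\cap P$ has $(a_0,b)\in E_r^+$. Hence $\{a_0\}\times Q''\seq E_r^+$. Symmetrically, some $b_0\in T\cap Q$ has $P''\times\{b_0\}\seq E_r^-$. Placing $a_0$ and $b_0$ first gives a ladder of length $j+1$.
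\end{proof}

Apply the lemma to the trivial partitions with $j=k$ and $x=x_0$. There is no ladder of length $k$. So for all $r,P',Q'$, one of $E_r^\pm$ meets $(P'\setminus V_0)\times(Q'\setminus W_0)$ in measure less than $1/H_0(y)$.

Cut each $P'\setminus V_0$ into sets of size $\lceil\epsilon|V|/(2y)\rceil$, move the remainders into $V_0$, and do the same in $W$. The exceptional sets now have measure at most $\epsilon$. Since $y\geq2/\epsilon$, each part has measure at least $y^{-2}$, and so $m,n\leq y^2\leq H_k(x_0)$. By Lemma \ref{lem:quant}, every pair is $(\frac{\delta+\zeta}2,2y^4/H_0(y))$-flat. As $2y^4/H_0(y)\leq\sigma(mn)^2$, we conclude by \eqref{eq:flat}.\qed

\begin{remark}
The proof of the decomposition theorem \cite[Theorem 6.8]{CCP} does not use strictness. So Theorem \ref{B} improves $5\delta+\epsilon$ to $\frac\delta2+\epsilon$ there as well.
\end{remark}

\section{Stable regularity with constant error}\label{sec:const}

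Here we prove the upper bounds in Theorem \ref{D}. In each case $\zeta$ is small in terms of $\rho$ and $\delta$, and does not depend on $\epsilon$.

Suppose every set $U$ of measure more than $\epsilon$ has a subset of size at least $|U|/K$ with a certain property. Then greedy removal partitions all but measure $\epsilon$ into at most $K/\epsilon$ sets with that property. By Lemma \ref{lem:rank}, every nonempty $U$ has a $(2\delta+\zeta,\gamma)$-good subset of size at least $(\gamma/2)^{4^k/\zeta}|U|$. Taking $\gamma=\epsilon^4/20$, we obtain $(2\delta+\zeta,\gamma)$-good sets $V_1,\dots,V_m$ which partition all but measure $\epsilon$ of $V$, with $m\leq\epsilon^{-C}$. Lemma \ref{lem:refine} now gives the upper bound in $(iii)$.

\subsection{Accuracy above $3\delta/2$}
We need a form of the symmetry lemma of Conant and Terry \cite[Lemma 2.6]{CT1}.

\begin{lemma}\label{lem:sym}
Let $0<\gamma<\frac15$. Suppose $A\seq V$ is $(\ell,\gamma)$-good, and $B\seq W$ is $(\ell',\gamma)$-good for all but $\gamma|A|$ rows of $A$. Then $(A,B)$ is $(\frac{\ell+\ell'}2+\zeta,2\sqrt{5\gamma})$-flat.
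\end{lemma}
\begin{proof}
Let $s=\ell+\ell'+2\zeta$, and choose $(a,b)$ and $(a',b')$ independently from $A\times B$. Comparing both values with $f(a',b)$ shows that $|f(a,b)-f(a',b')|\leq s$ with probability at least $1-5\gamma$. Let $r$ be least with $\Pr(f\leq r)\geq\sqrt{5\gamma}$. Then $\Pr(f<r)$ and $\Pr(f>r+s)$ are both at most $\sqrt{5\gamma}$.
\end{proof}

Partitioning $W$ into good sets in the same way as $V$ now gives $(v)$, as in \cite{CT1}. For $(iv)$ we treat $W$ at scale $\delta$ instead.

\begin{lemma}\label{lem:shatter}
Let $\lambda$ be a probability measure on $V$ and let $0<\theta<\frac12$. Every nonempty $U\seq W$ has a subset $B$ of size at least $\theta^{O(kL\log(L/\theta))}|U|$ which is $(\delta,2\theta)$-good for all rows outside a set of $\lambda$-measure at most $\theta$.
\end{lemma}
\begin{proof}
Let $\pi$ be the product of $\lambda$ with the uniform measure on $R$. Say that $B$ \emph{shatters} $((a_1,r_1),\dots,(a_l,r_l))$ if for every $\xi\in\{+,-\}^l$ some $b\in B$ has $(a_i,b)\in E_{r_i}^{\xi_i}$ for all $i$. In this case $l<kL$, since $k$ equal values $r_i$ would give a ladder.

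Let $s_l(B)$ be the $\pi^l$-measure of the shattered $l$-tuples, and put $u=2L/\theta$ and $\Phi(B)=\sum_{l\geq0}u^ls_l(B)$. Then $1\leq\Phi(B)\leq u^{kL}$ for nonempty $B$.

Start with $B=U$. Let $S$ be the set of $(a,r)$ for which both sets $B^\pm=B\cap E_r^\pm(a)$ have size at least $\theta|B|$. If $\pi(S)\leq\theta/L$, then $B$ is as required, by Lemma \ref{lem:quant}.

Suppose $\pi(S)>\theta/L$. If a tuple is shattered by both $B^+$ and $B^-$, then appending $(a,r)$ gives a tuple shattered by $B$. So the average of $s_l(B^+)+s_l(B^-)$ over $(a,r)\in S$ is at most $s_l(B)+(L/\theta)s_{l+1}(B)$. Hence $\Phi(B^+)+\Phi(B^-)\leq\frac32\Phi(B)$ for some $(a,r)\in S$. Replace $B$ by whichever of $B^\pm$ has the smaller value of $\Phi$. This can happen at most $kL\log_{4/3}u$ times.
\end{proof}

Let $\lambda$ be the average of the uniform measures on $V_1,\dots,V_m$, and let $\theta=\gamma/(2m)$. Greedy use of Lemma \ref{lem:shatter} partitions all but measure $\epsilon$ of $W$ into at most $\exp(C\log^2(1/\epsilon))$ sets. Each of them is $(\delta,\gamma)$-good for all but $\gamma|V_i|$ rows of every $V_i$. By Lemma \ref{lem:sym}, all pairs are $(\frac32(\delta+\zeta),\epsilon^2)$-flat. This proves the upper bound in $(iv)$.

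\subsection{Accuracy above $\delta/2$}
At scale $\delta$ there is no bound on the height of trees. Nevertheless we can find a good measure, by averaging along a decreasing chain of sets.

\begin{lemma}\label{lem:mix}
Given $0<\theta<\frac12$, there is $K\leq\exp(\theta^{-O(k^2L)})$ with the following property. Every nonempty $U\seq V$ carries a probability measure $\lambda$, with $\lambda(a)\leq K/|U|$ for all $a$, such that $\min\{\lambda(E_r^+(b)),\lambda(E_r^-(b))\}<\theta$ for all $b\in W$ and $r\in R$.
\end{lemma}
\begin{proof}
Let $\cC$ consist of the $2L$ ordered pairs $(E_r^+,E_r^-)$ and $(E_r^-,E_r^+)$. Put
\[
J=2kL,\qquad\eta=(\theta/4)^J,\qquad T=\lceil1/\eta\rceil,\qquad K=\eta^{-1-J\eta^{-k}}.
\]
We construct sets $U=U_0\supseteq U_1\supseteq\dots\supseteq U_T$. Let $\Omega=\{(t,a):1\leq t\leq T,\ a\in U_t\}$, with the probability measure $\omega(t,a)=1/(T|U_t|)$. We call $t$ the \emph{time} of $(t,a)$ and write $\Omega_{<t}$, $\Omega_{\geq t}$, etc., accordingly. Subsets of $V$ are identified with their preimages in $\Omega$.

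\emph{Constructing the chain.} Given $(E,F)\in\cC$, say that a tuple from $\Omega$ is \emph{$(E,F)$-separated} from $U'\seq V$ if there is a column $b$ such that all entries of the tuple lie in $E(b)$ and $U'\seq F(b)$. This property persists when $U'$ shrinks.

To define $U_t$, start with $U'=U_{t-1}$. Suppose there are $(E,F)\in\cC$, $0\leq l<k$, and $b\in W$ such that:
\begin{enumerate}[\hspace{5pt}$\ast$]
\item $|U'\cap F(b)|\geq\eta|U'|$, and
\item the $l$-tuples from $\Omega_{<t}\cap E(b)$ that are not $(E,F)$-separated from $U'$ have $\omega^l$-measure at least $\eta^k$.
\end{enumerate}
Then replace $U'$ by $U'\cap F(b)$. Repeat this as long as possible, and let $U_t$ be the result. Each replacement increases the measure of the separated tuples by at least $\eta^k$, for one of the $J$ choices of $(E,F)$ and $l$. So there are at most $J\eta^{-k}$ replacements over all times, and $|U_T|\geq|U|/(\eta K)$.

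\emph{Finding the measure.} If $Z\seq\Omega$ and $\omega(Z)\geq\eta$, then the image on $V$ of the normalized restriction of $\omega$ to $Z$ is bounded pointwise by $K/|U|$. Suppose that none of these measures satisfies the conclusion. We define $\Omega=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_J$ with $\omega(Z_i)\geq(\theta/4)^i$.

Given $Z_i$ with $i<J$, there are $b_i$ and $r$ such that both sets $Z_i\cap E_r^\pm(b_i)$ have measure at least $\theta\omega(Z_i)$. Comparing their median times, we find $(E_i,F_i)\in\cC$ and a time $\tau$ such that
\[
Z_i\cap E_i(b_i)\cap\Omega_{\leq\tau}\quad\text{and}\quad Z_i\cap F_i(b_i)\cap\Omega_{\geq\tau}
\]
both have measure at least $2(\theta/4)^{i+1}\geq2\eta$. Set $Z_{i+1}=Z_i\cap E_i(b_i)\cap\Omega_{<\tau}$. This is large enough because $1/T\leq\eta$.

The times $t$ with $|U_t\cap F_i(b_i)|<\eta|U_t|$ contribute less than $\eta$ to the second displayed set. So there is a first time $t_i\geq\tau$ with $|U_{t_i}\cap F_i(b_i)|\geq\eta|U_{t_i}|$, and $Y_i=Z_i\cap\Omega_{\geq t_i}$ has measure at least $\eta$. Note that $t_0>t_1>\cdots$.

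Choose $i_1>\dots>i_k$ with the same pair $(E_{i_s},F_{i_s})=(E,F)$. Pick $x_s\in Y_{i_s}$ independently, according to the normalized restrictions of $\omega$, and let $a_s$ be the row of $x_s$. For $1\leq l\leq k$, the points $x_1,\dots,x_{l-1}$ lie in $Z_{i_l+1}\seq E(b_{i_l})\cap\Omega_{<t_{i_l}}$. By the stopping rule at time $t_{i_l}$, this tuple fails to be $(E,F)$-separated from $U_{t_{i_l}}$ with probability less than $\eta^{k-l+1}$.

These probabilities sum to less than $1$, so for some choice all $k$ tuples are separated. Let $b_1',\dots,b_k'$ be the separating columns. Then $(a_s,b_l')\in E$ for $s<l$. For $s>l$ we have $a_s\in U_{t_{i_l}}$, so $(a_s,b_l')\in F$. This contradicts stability.
\end{proof}

We now round $\lambda$ to a set. Let $\theta=\epsilon^2/8$, and suppose first that $|V|\geq2K^2/(\theta\epsilon^3)$. Given $U\seq V$ with $\mu(U)>\epsilon$, take $\lambda$ from the lemma and put $s=|U|/K>8$. Form $A\seq U$ by including each $a$ independently with probability $s\lambda(a)$.

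By Chebyshev's inequality, $\Pr(|A|<s/2)\leq4/s<\frac12$. By Lemma \ref{lem:quant}, each column $b$ has a $\delta$-window missed by $f(\cdot,b)$ with $\lambda$-probability at most $2\theta$. By Chebyshev's inequality again, more than $4\theta s$ elements of $A$ miss it with probability at most $1/(2\theta s)$. Hence some $A$ of size at least $s/2$ is $(\delta,\epsilon^2)$-good for all columns outside a set of measure $1/(\theta s)\leq K/(\theta\epsilon|V|)$.

Greedy removal gives $m\leq2K/\epsilon$ such sets, and the union $W_0$ of their sets of bad columns has measure at most $\epsilon$. If instead $|V|<2K^2/(\theta\epsilon^3)$, partition $V$ into singletons and let $W_0=\emptyset$. In both cases $m\leq\exp(\epsilon^{-C})$, and Lemma \ref{lem:refine} gives the upper bound in $(ii)$.

\section{Lower bounds with a decay function}\label{sec:lower1}

\subsection{The lower bound in Theorem \ref{B}}
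Fix $0<c<\min\{\delta,1-\delta\}$, and on $[s]\times[s]$ let $f(a,b)=ca/s+\delta\boldsymbol1_{a<b}$. If $f(a_p,b_q)-f(a_q,b_p)\geq\delta$, then $b_p\leq a_q\leq a_p<b_q$. Thus exactly one of $a_p<b_p$ and $a_q<b_q$ holds. This cannot happen for all pairs among three indices, so $f$ is $(3,\delta)$-stable.

Consider a $(\frac\delta2,\frac14,\sigma_0)$-partition with $16mn\leq s$. Some $Z=V_i\cap W_j$ with $i,j\geq1$ has $|Z|\geq s/(2mn)\geq8$. For any real $r$, we have $f(a,b)\notin[r,r+\delta]$ whenever $b<a<rs/c$ or $rs/c<a<b$. At least $(|Z|-1)/2$ elements of $Z$ lie strictly on one side of $rs/c$. So $f$ misses $[r,r+\delta]$ on at least $|Z|^2/16\geq s^2/(8mn)^2$ pairs of $V_i\times W_j$, contradicting \eqref{eq:flat}. Hence $mn>s/16$.\qed

\subsection{Configurations}
The remaining examples have the form $f=\frac12+\beta g$ with $0<\beta<\delta$. A \emph{configuration} for $g$ is a family $(a_p,b_p)_{p\in I}$ such that $|g(a_p,b_q)-g(a_q,b_p)|>1$ for all $p\neq q$. If $g$ has no configuration of size $k$, then $f$ is $(k,\delta)$-stable. When $g$ takes values in $\{-1,0,1\}$, the condition says that $\{g(a_p,b_q),g(a_q,b_p)\}=\{-1,1\}$.

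A relation $\sim$ is \emph{$K_{2,2}$-free} if $u=u'$ or $v=v'$ whenever $u$ and $u'$ are both related to both $v$ and $v'$.

\begin{lemma}\label{lem:conf}
Let $(u_p,v_p)_{p\in I}$ be a finite family of pairs, and let $\sim$ be $K_{2,2}$-free.
\begin{enumerate}[$(a)$]
\item If all $u_p$ lie in $\{-1,1\}$ and $u_p\neq u_q$ for $p\neq q$, then $|I|\leq2$. In particular, a configuration whose off-diagonal values are $\pm1$, and depend only on the row or only on the column, has size at most $2$.
\item If exactly one of $u_p=v_q$ and $u_q=v_p$ holds for all $p\neq q$, then $|I|\leq5$.
\item If $u_p\sim v_q$ for all $p\neq q$, then after deleting at most two indices, $u_p$ or $v_p$ is constant.
\item If $u_p\sim v_q$ or $u_q\sim v_p$ for all $p\neq q$, and $|I|$ is large in terms of $s$, then there are $s$ indices on which $u_p\sim v_q$ always holds and $u_p$ or $v_p$ is constant.
\end{enumerate}
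\end{lemma}
\begin{proof}
Part $(a)$ is clear. For $(b)$, if $|I|\geq6$ then some $p$ has three indices $q$ with $v_q=u_p$. Among these three, the truth value of $u_q=v_{q'}$ depends only on $q$, contradicting $(a)$. For $(c)$, if $u_p\neq u_{p'}$, then all $v_q$ with $q\notin\{p,p'\}$ coincide.

For $(d)$, pass to a transitive subtournament on indices $1,\dots,2s+2$, so that $u_p\sim v_q$ for $p<q$. Then $u_1=\dots=u_{s+1}$ or $v_{s+2}=\dots=v_{2s+2}$. Take the indices $2,\dots,s+1$ in the first case and $s+2,\dots,2s+1$ in the second.
\end{proof}

In the rest of this section we fix $\rho<\beta<\delta\leq\frac12$. By \eqref{eq:flat}, the values $1$ and $-1$ of $g$ cannot both have density greater than $2\gamma$ on a $(\rho;\gamma)$-homogeneous pair.

\subsection{The lower bound in Theorem \ref{A}}
Fix $T$. Let $\Lambda$ be a finite set whose elements have \emph{levels} in $[T]$, with level $t$ occupying a proportion at least $2^{-t}$. Let
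\[
V=W=\{0,1\}\times\Lambda\times\prod_{t=1}^T[2^t].
\]
We call the first coordinate the \emph{color}. Given $a=(c,\lambda,x)$ and $b=(c',\lambda',x')$, let $t$ be the level of $\lambda'$ if $c=c'$, and the level of $\lambda$ otherwise. If $x$ and $x'$ agree in all coordinates up to $t-2$, set $g(a,b)=1$ when $x_t=x_t'$ and $g(a,b)=-1$ when $x_t\neq x_t'$. Otherwise set $g(a,b)=0$. Transposing $g$ has the same effect as switching the colors on one side.

\emph{Stability.} Consider a configuration with constant row color and constant column color. By symmetry, assume these are equal. Let $b_{q^*}$ have the largest level $t^*$ among the columns. The rows $a_p$ with $p\neq q^*$ agree up to coordinate $t^*-2$. By Lemma \ref{lem:conf}$(a)$, at most two columns have level at most $t^*-2$. By Lemma \ref{lem:conf}$(b)$, at most five have level $t^*-1$ and at most five have level $t^*$. So arbitrary configurations have size at most $4\cdot12=48$.

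\emph{Partitions.} Consider a strict $(\rho,\frac1{64},\sigma_0)$-partition with $8m,8n<2^T$. We may assume that $V_1$ and $W_1$ are largest parts and, by symmetry, that $\mu(V_1)\geq\nu(W_1)$. Let $A$ be the larger color class of $V_1$, with color $c$ and measure $\alpha$. Then $\alpha\geq1/(4m)$ and $\nu(W_0)\leq\alpha/32$.

Let $A_w$ be the set of elements of $A$ whose word $x$ extends $w$. Starting from the empty word $w_0$, extend $w_{t-1}$ by one letter to $w_t$ as long as this can be done with $|A_{w_t}|\geq(1-2^{-t-1})|A_{w_{t-1}}|$. Then $\alpha/2\leq\mu(A_{w_t})\leq2^{-t}$, so $2^t\leq8m$. Therefore the process ends at some $w=w_{t-1}$ with $t\leq T$ and $2^t\leq16m$.

Call $z\in[2^t]$ \emph{heavy} if $|A_{wz}|\geq2^{-t-1}|A_w|$. Heavy letters account for at least half of $A_w$, so their number $h$ satisfies $h\prod_{s\leq t}2^{-s}\geq\alpha/4$. Let $Y$ be the set of columns of color $c$ and level $t$ whose word agrees with $w$ up to coordinate $t-2$ and has a heavy letter in coordinate $t$. Coordinate $t-1$ is unconstrained, so
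\[
\nu(Y)\geq\tfrac12\cdot2^{-t}\cdot2^{t-1}\cdot h\prod_{s\leq t}2^{-s}\geq\alpha/16.
\]
Hence $\nu(Y\cap W_j)\geq\alpha/(32n)$ for some $j\geq1$.

For $b\in Y$, the function $g(\cdot,b)$ takes each of the values $\pm1$ on a subset of $A_w$ of measure at least $2^{-t-1}\mu(A_w)\geq\alpha/(64m)$. So both values occur in $V_1\times W_j$ with measure at least $2^{-15}(mn)^{-3}>2\sigma_0(mn)$, a contradiction. Thus $\max\{m,n\}\geq2^{T-3}$.\qed

\subsection{Proof of Theorem \ref{C}}
We will pack many equality relations, at rapidly increasing scales, into one stable function. Let $B_t=2^{2^t}$ and $G_t=(\Z/B_t\Z)^2$, with coordinates $(y_t,z_t)$. For $s\geq2$ put $G_{j,s}=\prod_{s\leq t<e_j(s)}G_t$. If $j\geq1$, then
\[
G_{j,s}=G_s\times G_{j-1,s_1}\times\dots\times G_{j-1,s_s},\quad\text{where }s_1=s+1\text{ and }s_{i+1}=e_{j-1}(s_i).
\]
Write an element of this group as $((y,z),u_1,\dots,u_s)$. Define $\phi_{j,s}$ at this element to be
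\[
\begin{cases}
1&\text{if $y=1$ and $z=0$,}\\
-1&\text{if $y=1$ and $z\neq0$,}\\
\phi_{j-1,s_i}(u_i)&\text{if $y=2^i$ with $1\leq i\leq s$, and $u_1=\dots=u_{i-1}=0$,}\\
0&\text{otherwise.}
\end{cases}
\]
For $j=0$, omit the third clause. Let $g_{j,s}(a,b)=\phi_{j,s}(b-a)$.

\begin{lemma}
Every configuration for $g_{j,s}$ has size at most $9j+5$.
\end{lemma}
\begin{proof}
For $j=0$ use Lemma \ref{lem:conf}$(b)$. Let $j\geq1$. Since $2^{s+1}\leq B_s$, a sum of two elements of $\{1,2,4,\dots,2^s\}$ modulo $B_s$ determines the summands. So the relation $y'-y\in\{1,2,4,\dots,2^s\}$ is $K_{2,2}$-free. By Lemma \ref{lem:conf}$(c)$, after deleting at most two indices, all rows or all columns have the same $y$. The symmetry $(a_p,b_p)\mapsto(-b_p,-a_p)$ lets us assume that it is the rows. We may also assume that at least two indices remain.

Each $q$ now has an $i(q)$ with $y(b_q)-y(a_p)=2^{i(q)}$ for all $p$. At most five indices have $i(q)=0$, by Lemma \ref{lem:conf}$(b)$. Suppose the maximum $i^*=i(q^*)$ is positive. At most $9(j-1)+5$ indices have $i(q)=i^*$, by induction. The rows $a_p$ with $p\neq q^*$ all agree with $b_{q^*}$ in $u_1,\dots,u_{i^*-1}$. So at most two indices have $0<i(q)<i^*$, by Lemma \ref{lem:conf}$(a)$. The total is at most $2+5+(9j-4)+2$.
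\end{proof}

Take $g=g_{j,2}$. Fix a $(\rho,\frac14,\sigma_0)$-partition and put $M=mn$. By \eqref{eq:flat}, there is an error set of measure at most $2\sigma_0(M)$, outside of which no $V_i\times W_{i'}$ with $i,i'\geq1$ contains both values $\pm1$.

Let $t\geq2$ be least with $B_t\geq8M$, so that $B_t\leq(8M)^2$. Suppose $t<e_j(2)$. The \emph{prefix} of an element is the tuple of its coordinates preceding $z_t$, including $y_t$. The number of prefixes is some $P\leq B_t^3$. By induction on the construction, there is a prefix $u$ on whose extensions $\phi_{j,2}$ equals $1$ if $z_t=0$ and $-1$ otherwise.

Choose a prefix $v$ uniformly. Given $v$, choose $(a,b)$ and $(a',b')$ independently and uniformly among the pairs with prefixes $v$ and $v+u$ and with equal $z_t$-coordinates. Both $a$ and $b$ are uniformly distributed, so with probability at least $\frac12$ neither is exceptional. By Cauchy--Schwarz, with probability at least $1/(4M)$ the two pairs lie in the same $V_i\times W_{i'}$ with $i,i'\geq1$. Also $z_t(a)=z_t(a')$ with probability $1/B_t\leq1/(8M)$.

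So with probability at least $1/(8M)$, the pairs $(a,b)$ and $(a',b)$ lie in the same such product, with $g(a,b)=1$ and $g(a',b)=-1$. One of them then lies in the error set. But each of these pairs is uniformly distributed on a set of measure at least $1/(PB_t)$. Therefore
\[
\frac1{8M}\leq4\sigma_0(M)PB_t\leq4\sigma_0(M)(8M)^8=\frac1{16M^2},
\]
which is absurd. Hence $t\geq e_j(2)$. This gives $8M>B_{e_j(2)-1}$, and so $M\geq e_j(2)$.\qed

\section{Lower bounds with constant error}\label{sec:lower2}

For Theorem \ref{D}$(i)$, take a random $s\times s$ matrix with entries in $\{0,\beta\}$, where $2\rho<\beta<\delta$. It is $(2,\delta)$-stable. By the Chernoff bound, with high probability both values have density at least $\frac13$ on every pair of sets of size at least $\sqrt s$. Letting $s\to\infty$ proves $(i)$.

The other three examples share some machinery. In each of them, $\beta<\delta$ is chosen close enough to $\delta$ that the largest and smallest values of $f=\frac12+\beta g$ differ by more than $2\rho$. We will have $|g|\leq2$, so $f$ is $[0,1]$-valued.

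\subsection{Incidences, pieces, and stems}
Let $\F$ be a field of order $d$. For $u=(\bar u,\hat u)$ and $v=(\bar v,\hat v)$ in $\F^2$, write $u\sim v$ if $\hat u+\hat v=\bar u\bar v$. This relation is $K_{2,2}$-free, and each $u$ has exactly one neighbor $v$ with any prescribed $\bar v$. It follows that $\sum_v(\deg_X(v)-|X|/d)^2\leq d|X|$ for $X\seq\F^2$, where $\deg_X(v)$ counts the neighbors of $v$ in $X$. By Cauchy--Schwarz,
\begin{equation}\label{eq:mix}
|\{(u,v)\in X\times Y:u\sim v\}|\geq|X||Y|/d-\sqrt{d|X||Y|}.
\end{equation}

Suppose $V$ and $W$ are each divided into $\kappa$ \emph{classes} of equal size. Put $\theta=1/(80\kappa^2)$, let $\epsilon\leq\theta^4$, and fix a $(\rho,\epsilon,\epsilon)$-partition with $m,n\leq N$. A \emph{piece} is a set $A=V_i\cap C$, where $i\geq1$ and $C$ is a class, such that $|A|\geq\theta|V_i|$ and $|A|\geq\theta|V|/N$. Pieces of $W$ are defined likewise. The pieces cover all but a proportion $3\kappa\theta$ of each class. Since $2\epsilon/\theta^2<\theta/10$, \eqref{eq:flat} gives the following.
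\begin{enumerate}
\item[$(\dagger)$] If $A\seq V$ and $B\seq W$ are pieces, then the two extreme values of $g$ do not both have density at least $\theta/10$ on $A\times B$.
\end{enumerate}

Now suppose each class is a copy of $\{0,1\}^D\times\{-1,1\}^{\F}$, with coordinates $(x,y)$, where $D\leq\kappa$. The \emph{stem} of a piece $A$ is a longest word $w$ such that $x$ extends $w$ for at least $(1-\theta|w|)|A|$ elements of $A$. These elements form the \emph{core} $A^\circ$, and $|A^\circ|\geq|A|/2$. A word $x\in\{0,1\}^D$ is \emph{covered} if every class, on both sides, contains a piece whose stem is an initial segment of $x$. An index $i\in\F$ is \emph{biased} on $A$ if some value of $y_i$ occurs on less than a quarter of $A^\circ$.

\begin{lemma}\label{lem:stem}
Let $A$ be a piece with stem $w$.
\begin{enumerate}[$(a)$]
\item If $|w|<D$, then each of $w0$ and $w1$ is extended by more than $\theta|A|$ elements of $A$.
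\item At least $\frac9{10}$ of all words are covered.
\item At most $6\log_2(2N/\theta)$ indices are biased on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$ follows from the maximality of $w$. For $(b)$, the cores cover all but a proportion $3\kappa\theta+D\theta\leq4\kappa\theta$ of each of the $2\kappa$ classes, and $8\kappa^2\theta=\frac1{10}$. For $(c)$, the core occupies a proportion at least $\theta/(2N)$ of its class. So on $A^\circ$ the entropy of $y$ is at least $d-\log_2(2N/\theta)$. Each biased coordinate has entropy less than $\frac56$, and entropy is subadditive.
\end{proof}

For $x,x'\in\{0,1\}^D$ and $t\in[D]$, let $\br_t(x,x')=(-1)^{x_t}$ if $x$ and $x'$ agree before coordinate $t$, and let $\br_t(x,x')=0$ otherwise.

\begin{lemma}\label{lem:br}
A configuration for the function $(x,(t,x'))\mapsto\br_t(x,x')$ has size at most $4$.
\end{lemma}
\begin{proof}
Let $t^*=t_{q^*}$ be the largest value of $t$ among the columns. The rows with index other than $q^*$ agree before coordinate $t^*$. So on the indices with $t_q<t^*$, the value depends only on the column. On those with $t_q=t^*$, it depends only on the row. Apply Lemma \ref{lem:conf}$(a)$ twice.
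\end{proof}

\subsection{The lower bound in Theorem \ref{D}$(ii)$}
Let $D$ be even and $d=2^{D/2}$, and identify $\{0,1\}^D$ with $\F^2$. The classes are indexed by $(c,t)\in\Z/3\Z\times[D]$, so $\kappa=3D$. For $a=(c,t,x,y)$ and $b=(c',t',x',y')$, set
\[
g(a,b)=\begin{cases}
\br_{t'}(x,x')&\text{if $c'=c$,}\\
\br_t(x',x)&\text{if $c'=c+1$,}\\
y_{\bar x'}&\text{if $c'=c+2$, $x\sim x'$, and $y_{\bar x'}=y'_{\bar x}$,}\\
0&\text{otherwise.}
\end{cases}
\]
A configuration with constant $c$ and $c'$ has size at most $4$. This follows from Lemma \ref{lem:br} when $c'\in\{c,c+1\}$, and from Lemma \ref{lem:conf}$(c)$ and $(a)$ when $c'=c+2$. So $f$ is $(37,\delta)$-stable.

Let $x$ be covered, and in each class on each side choose a piece whose stem is an initial segment of $x$. We claim that all these stems equal $x$. Otherwise, let $A$ be a chosen piece with shortest stem $w$, so $|w|<D$. Suppose $A\seq V$ lies in a class $(c,t)$, and let $B\seq W$ be the chosen piece in the class $(c,|w|+1)$. Every element of $B^\circ$ extends $w$. By Lemma \ref{lem:stem}$(a)$, both values $\pm1$ have density at least $\theta/2$ on $A\times B$, contradicting $(\dagger)$. If $A\seq W$, use the class $(c-1,|w|+1)$ of $V$ instead. This proves the claim.

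For covered $x$, let $A_x\seq V$ and $B_x\seq W$ be the chosen pieces in the classes $(0,1)$ and $(2,1)$. Suppose $6\log_2(2N/\theta)\leq d/10$. By Lemma \ref{lem:stem}, each of the following holds for at most a tenth of the pairs $x\sim x'$: $x$ is not covered; $x'$ is not covered; $\bar x'$ is biased on $A_x$; $\bar x$ is biased on $B_{x'}$. For any remaining pair, both values $\pm1$ have density at least $\frac1{64}$ on $A_x\times B_{x'}$, contradicting $(\dagger)$.

Hence $\log_2(2N/\theta)>2^{D/2}/60$. The condition $\epsilon\leq\theta^4$ allows $D$ of order $\epsilon^{-1/8}$, which gives the bound.\qed

\subsection{The lower bound in Theorem \ref{D}$(iii)$}
Let $D$ be a power of $2$ and let $d=256D^3$. Fix a map $t\colon\F^2\to[D]$ with fibers of equal size. The classes are indexed by $(c,u)\in\{0,1\}\times\F^2$, so $\kappa=2d^2$. For $a=(c,u,x,y)$ and $b=(c',u',x',y')$, set
\[
g(a,b)=\begin{cases}
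\br_{t(u')}(x,x')+\frac12y'_{\bar u}&\text{if $u\sim u'$ and $c=c'$,}\\
\br_{t(u)}(x',x)+\frac12y_{\bar u'}&\text{if $u\sim u'$ and $c\neq c'$,}\\
0&\text{otherwise.}
\end{cases}
\]
The extreme values are $\pm\frac32$. Again, transposing amounts to switching the colors $c$ on one side.

\emph{Stability.} Take a large configuration. By the pigeonhole principle, symmetry, and Lemma \ref{lem:conf}$(d)$, we may pass to a large subconfiguration in which the first clause always applies, and in which $u$ or $u'$ is constant.

If $u$ is constant, then the second summand depends only on the column. It is constant on at least half of the indices, and there are at most four such indices by Lemma \ref{lem:br}.

If $u'$ is constant, then so is $t=t(u')$. Pass to at least half of the indices so that the bit $x_t$ of the rows is constant. The second summands differ by at most $1$, so the first summands of $g(a_p,b_q)$ and $g(a_q,b_p)$ must differ. That is, exactly one of these two pairs agrees before coordinate $t$. By Lemma \ref{lem:conf}$(b)$, there are at most five indices. So configurations have size bounded by an absolute constant.

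\emph{Partitions.} Suppose $N<\theta2^D$. Then each core occupies more than a proportion $2^{-D}$ of its class, so all stems have length less than $D$. Fix a covered word, and in each class on each side choose a piece whose stem is an initial segment of it. Let $l$ be least such that at least $d^2/(2D^2)$ of these $4d^2$ pieces have a stem of length $l$. Fewer than $d^2/(2D)$ have a shorter stem.

By symmetry, we may assume there are a color $c$ and a set $X\seq\F^2$, with $|X|\geq d^2/(8D^2)$, such that for $u\in X$ the chosen piece $A_u\seq V$ in class $(c,u)$ has a stem of length $l$. Let $Y$ be the set of $u'$ with $t(u')=l+1$ for which the chosen piece $B_{u'}\seq W$ in class $(c,u')$ has a stem of length at least $l$. Then $|Y|\geq d^2/(2D)$.

We have $|X||Y|\geq4d^3$. So by \eqref{eq:mix}, some $u'\in Y$ has at least $|X|/(2d)\geq16D$ neighbors in $X$. By Lemma \ref{lem:stem}$(c)$, at most $6(D+1)<16D$ indices are biased on $B_{u'}$. Choose a neighbor $u\in X$ such that $\bar u$ is not biased on $B_{u'}$. By Lemma \ref{lem:stem}$(a)$, both values $\pm\frac32$ have density at least $\theta/8$ on $A_u\times B_{u'}$, contradicting $(\dagger)$.

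Hence $N\geq\theta2^D$. Since $1/\theta=O(D^{12})$, this gives the bound.\qed

\subsection{The lower bound in Theorem \ref{D}$(iv)$}
We use the following result of Pabbaraju \cite[Theorem 3]{Pab}. The earlier bound of \cite{BBGJK} would give the exponent $2-o(1)$ in place of $2$.

\begin{fact}
There is $c_0>0$ such that, for arbitrarily large $s$, some graph $H$ has chromatic number $\chi\geq\exp(c_0\log^2s)$ and has its edge set partitioned into at most $s$ complete bipartite graphs.
\end{fact}

As in \cite{AHHM}, assign to each vertex $v$ a vector $h_v\in\{-1,0,1\}^s$, whose $i$th entry is $1$ or $-1$ on the two sides of the $i$th bipartite graph and is $0$ elsewhere. Two vertices are adjacent exactly when their vectors have opposite signs in some coordinate, and that coordinate is then unique.

Identifying vertices with equal vectors, we may assume that $H$ has at most $3^s$ vertices. By Lov\'asz's bound $\chi\leq(1+\ln|V(H)|)\chi_f$ \cite{Lov}, the fractional chromatic number $\chi_f$ is at least $\chi/(3s)$. By linear programming duality, there is a multiset $\Xi$ of vertices in which every independent set has proportion at most $3s/\chi$.

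Let $d$ be a power of $2$ with $s^3\leq d<2s^3$. Give each of the $d^3$ ordered pairs $u\sim u'$ a label in $[s]^2$. We choose the labels so that, for any maps $\iota,\iota'\colon\F^2\to[s]$, some pair $u\sim u'$ has label $(\iota(u),\iota'(u'))$. A random labeling fails with probability at most $s^{2d^2}\exp(-d^3/s^2)<1$.

Let $V=W=\F^2\times\Xi$, with classes indexed by $\F^2$. Set
\[
g((u,v),(u',v'))=\begin{cases}h_v(i)+h_{v'}(i')&\text{if $u\sim u'$, with label $(i,i')$,}\\0&\text{otherwise.}\end{cases}
\]

\emph{Stability.} Given a large configuration, by Lemma \ref{lem:conf}$(d)$ and symmetry we may assume that all pairs are incident and that $u$ is constant. Then $g(a_p,b_q)=h_{v_p}(i_q)+o_q$ for some $i_q\in[s]$ and $o_q\in\{-1,0,1\}$. Make $o_q$ constant by the pigeonhole principle, and pass to a transitive subtournament. We obtain five indices with $h_{v_p}(i_q)=1$ for $p<q$ and $h_{v_p}(i_q)=-1$ for $p>q$. Now $h_{v_1}$ and $h_{v_5}$ have opposite signs at both $i_2$ and $i_4$, so $i_2=i_4$. But $h_{v_3}(i_2)\neq h_{v_3}(i_4)$. So configurations have size bounded by an absolute constant.

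\emph{Partitions.} Suppose $N<\theta\chi/(6s)$, and choose a piece in each class on each side. Each piece $A$ has more than $6s|\Xi|/\chi$ elements. We claim that some coordinate of $h_v$ takes each of the values $\pm1$ on at least $|A|/(2s)$ elements of $A$. Otherwise, deleting the elements with the rarer sign in each coordinate would leave an independent set with more than $|A|/2$ elements, contrary to the choice of $\Xi$.

Let $\iota$ and $\iota'$ record these coordinates for the chosen pieces of $V$ and $W$. Take $u\sim u'$ with label $(\iota(u),\iota'(u'))$. On the corresponding pair of pieces, both values $\pm2$ have density at least $1/(4s^2)\geq\theta/10$, contradicting $(\dagger)$.

Hence $N(\theta^4)\geq\theta\chi/(6s)$. Since $1/\theta$ has order $s^{12}$, this completes the proof of Theorem \ref{D}.\qed

\begin{remark}
The hypothesis in \cite{CT1} is that $f$ and its transpose omit \emph{$(k,\delta)$-ladders}. These are sequences with $f(a_i,b_j)\geq r_i+\delta$ for $i\leq j$ and $f(a_i,b_j)\leq r_i$ for $i>j$. The examples in this section take at most five values. In such a ladder, each $r_i$ with $i\geq2$ can be lowered to one of these values. So a ladder of length $5k+1$ would contradict $(k,\delta)$-stability. Thus our lower bounds also hold under the hypothesis of \cite{CT1}.
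\end{remark}

\end{document}
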